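\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Left-invariant Tubes and Chains of Subgroups]{Left-invariant Grauert Tubes\\ and Chains of Subgroups}
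\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real analytic Riemannian manifold has an entire Grauert tube if its adapted complex structure exists on the whole tangent bundle. Aslam, Burns and Irvine found all left-invariant metrics on $SU(2)$ with this property. We study the same problem on an arbitrary compact connected Lie group, without assuming that the geodesic flow is integrable. We show that a metric with entire tube always preserves a triangular decomposition of the complexified Lie algebra. We classify the left-invariant metrics with entire tube on $SU(2)^n\times T^k$ and $SU(3)\times T^k$, and so on every compact group of dimension at most nine. On every compact group we classify those which are also right-invariant under a maximal torus. In each case they are the metrics obtained by shrinking along a chain of subgroups. We also compute the radius of the tube of every Berger sphere.
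\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact real analytic Riemannian manifold. Near the zero section, $TM$ carries a unique complex structure for which the map $t+is\mapsto s\dot\gamma(t)$ is holomorphic for every geodesic $\gamma$. This is the \emph{adapted complex structure} of \cite{gs,ls,s}. The largest disk bundle on which it exists is the \emph{Grauert tube}, and the tube is \emph{entire} if it is all of $TM$.

Few entire tubes are known. Lempert and Sz\H{o}ke \cite{ls} proved that the sectional curvature must be non-negative. Sz\H{o}ke \cite{s,s2} and Aguilar \cite{a} obtained examples from bi-invariant metrics by taking Riemannian quotients. For recent work on general entire tubes see \cite{song}. Aslam, Burns and Irvine \cite{abi} showed that a left-invariant metric on $SU(2)$ has an entire tube exactly when its eigenvalues are proportional to $(1,1,\lambda)$ with $\lambda\le1$. Their proof uses the integrals of the free rigid body, and they ask whether other groups can be treated. Forman \cite{f} studies a related completeness problem on solvable groups of dimension three. We know of no earlier classification on a non-abelian compact group of dimension greater than three.

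Let $G$ be a compact connected Lie group, and fix an invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$. We describe the left-invariant metric $\langle A\cdot,\cdot\rangle$ by the operator $B=A^{-1}$, and write $P_V$ for the orthogonal projection onto a subspace $V$. We call $B$ a \emph{tower} if there is a chain of subalgebras $\fg=\fk_0\supset\dots\supset\fk_m$, with $\fk_m$ abelian, such that
\begin{equation}\label{eqn:tower}
B=\sum_{\fs}c_{\fs}P_{\fs}+Z .
\end{equation}
Here $\fs$ runs over the distinct subalgebras which are simple ideals of some $\fk_j$, the $c_\fs$ are real, and $Z$ is symmetric with range in $\fk_m$. The tower is \emph{non-negative} if all $c_\fs\ge0$ and $Z\ge0$. These are properties of the dual metric on $\fg^*$, and do not depend on the choice of $\langle\cdot,\cdot\rangle$. Successive Cheeger deformations of a bi-invariant metric along a decreasing chain of subgroups give non-negative towers. In mechanics, Hamiltonians of the form \eqref{eqn:tower} go back to Thimm \cite{t} and Bogoyavlenski \cite{b}; see also \cite{jsv}.

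\begin{theorem}\label{thm:main}
Let $B$ define a left-invariant metric on $G$.
\begin{enumerate}[\rm(1)]
\item If the tube is entire, then $B$ preserves each summand of some triangular decomposition $\fg_\C=\bar\fn\oplus\ft_\C\oplus\fn$, where $\ft\subset\fg$ is a Cartan subalgebra.
\item If $B$ is a tower, then the tube is entire if and only if the tower is non-negative.
\item Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item the metric is right-invariant under a maximal torus;
\item every simple ideal of $\fg$ is isomorphic to $\su(2)$;
\item $[\fg,\fg]\cong\su(3)$.
\end{enumerate}
Then the tube is entire if and only if $B$ is a non-negative tower.
\end{enumerate}
\end{theorem}

Case (a) puts no condition on the group. Cases (b) and (c) put none on the metric, and they include $U(2)$, $SO(4)$, $SU(3)$ and every $G$ of dimension at most nine. We conjecture that the conclusion of (3) holds for all $G$ and all $B$, but we have not proved this.

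The paper is arranged as follows. Section \ref{sec:lemmas} expresses the existence of an entire tube as a positivity property of complex Jacobi fields. Section \ref{sec:general} draws two consequences which hold on every group and take the place of integrability: part (1) of the theorem, and the fact that the complexified Euler flow has exponential type. From \cite{abi} we use only the identification of an entire tube with $G_\C$.

Section \ref{sec:towers} proves part (2). Sufficiency is the quotient construction of Sz\H{o}ke and Aguilar; the new point is necessity. Section \ref{sec:torus} treats case (a), where the answer is an explicit set of inequalities, and section \ref{sec:small} treats (b) and (c). In section \ref{sec:rmks} we discuss the $n$-dimensional rigid body and find the radius of the tube of a Berger sphere, which answers a second question in \cite{abi}.

\section{Jacobi Fields and Some Preliminary Lemmas}\label{sec:lemmas}

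In this section $G$ may also be the product of a compact group and a vector group. We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\fg_\C$, and $(v,w)=\langle v,\bar w\rangle$ is the Hermitian product.

Identify $TG$ with $G\times\fg$, letting $(g,p)$ stand for the left translate of $Bp$ to $g$. The geodesic flow $\phi_t$ has Hamiltonian $H=\frac12\langle Bp,p\rangle$, and its equations are
\begin{equation}\label{eqn:euler}
\gamma^{-1}\dot\gamma=Bp,\qquad \dot p=[p,Bp].
\end{equation}
The second is Euler's equation, and says that $\Ad_\gamma p$ is constant. The flow of any other function of $p$ is obtained by putting its gradient in place of $Bp$. A Jacobi field is a solution $Y=(y,q)$ of the linearized equations
\begin{equation}\label{eqn:jacobi}
\dot y=[y,Bp]+Bq,\qquad \dot q=[q,Bp]+[p,Bq],
\end{equation}
and we say that it \emph{vanishes} at time $\zeta$ if $y(\zeta)=0$. The symplectic form
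\[
\omega(Y,Y')=\langle y,q'\rangle-\langle y',q\rangle+\langle p,[y,y']\rangle
\]
is independent of time. Put $\cQ(Y)=i\omega(Y,\bar Y)$ for a complex Jacobi field $Y$. We will work with the following condition.

\begin{enumerate}
\item[(P)] Every geodesic extends to a holomorphic map $\C\to G_\C$, and no non-zero real Jacobi field vanishes at a non-real time.
\end{enumerate}

Along a geodesic which extends in this way, let $\Lambda_\zeta$ be the space of complex Jacobi fields vanishing at $\zeta\in\C$. It is Lagrangian and depends holomorphically on $\zeta$.

We recall from \cite[Lemma 2.2 and \S3]{abi} that if $G$ is compact and the tube is entire, then all geodesics extend to $\C$, and $\Phi(v)=\gamma_v(i)$ is a $G$-equivariant biholomorphism $TG\to G_\C$. Here $\gamma_v$ is the geodesic with initial velocity $v$. The first lemma is a form of the criterion of \cite{ls}; compare \cite{hk}.

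\begin{lemma}\label{lem:P}
For compact $G$, the tube is entire if and only if {\rm(P)} holds. For any $G$ as above, {\rm(P)} implies that $\cQ$ is positive definite on $\Lambda_\zeta$ when $\im\zeta>0$.
\end{lemma}

\begin{proof}
Suppose that the geodesics extend. The kernel of $D\Phi$ at $v$ consists of the real Jacobi fields along $\gamma_v$ vanishing at $i$. By translating and rescaling time, we see that (P) holds exactly when $\Phi$ is a local diffeomorphism. This is the case for an entire tube. Conversely, if $\Phi$ is a local diffeomorphism, the complex structure which it pulls back to $TG$ is adapted, because $\Phi(s\dot\gamma(t))=\gamma(t+is)$.

The null space of $\cQ$ on $\Lambda_\zeta$ is $\Lambda_\zeta\cap\Lambda_{\bar\zeta}$, which is spanned by real fields. So (P) makes $\cQ$ non-degenerate on $\Lambda_\zeta$ for $\im\zeta>0$. On $\Lambda_{is}$ we have $\cQ(Y)=2s(Bq(0),q(0))+O(s^2|q(0)|^2)$, and positivity follows by continuity.
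\end{proof}

Along certain geodesics the condition can be made explicit.

\begin{lemma}\label{lem:R}
Let $p,\xi\in\fg$ commute, and suppose that $\ad(Bp-\xi)$ commutes with $B$. Put
\[
a=-i\ad p,\quad d=-i\ad\xi,\quad M=d-aB,\quad R(s)=\int_0^se^{(s-\tau)d}Be^{\tau M}\,d\tau .
\]
Then $R(s)$ is Hermitian, and
\begin{equation}\label{eqn:aR}
aR(s)=e^{sd}-e^{sM}.
\end{equation}
If $\xi=\mu p$, then with $C=\mu-B$ and $\psi_s(x)=(e^{sx}-1)/x$ we have
\begin{equation}\label{eqn:Rmu}
R(s)=\mu\,\psi_s(\mu a)-C\,\psi_s(aC).
\end{equation}
For $s>0$, the operator $R(s)$ is singular exactly when a non-zero real Jacobi field along the geodesic through $(e,p)$ vanishes at $is/2$. If {\rm(P)} holds, then $R(s)>0$ for all $s>0$.
\end{lemma}

\begin{proof}
Differentiating $e^{(s-\tau)d}e^{\tau M}$ in $\tau$ gives \eqref{eqn:aR}, for any commuting Hermitian $a$ and $d$. If $a$ is invertible, then $a^{-1}d$ and $a^{-1}M$ are Hermitian, and hence so is $R(s)$. In that case \eqref{eqn:Rmu} also follows from \eqref{eqn:aR}. Both statements extend to singular $a$ by continuity.

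With $\eta=Bp-\xi$, the solution of Euler's equation is $e^{-t\ad\eta}p$. After we apply $e^{t\ad\eta}$ to $y$ and $q$, the system \eqref{eqn:jacobi} becomes $\dot y=-idy+Bq$, $\dot q=-iMq$. A solution with $y(-is/2)=0$ therefore has $y(is/2)=iR(s)\,q(-is/2)$. Thus $\ker R(s)\cong\Lambda_{is/2}\cap\Lambda_{-is/2}$. The last assertion follows because $R(s)=sB+O(s^2)$.
\end{proof}

For a bi-invariant metric we may take $\xi=Bp$ for every $p$. Then $M=0$ and $R(s)=\psi_s(d)B>0$, so (P) holds. Next we give the version of the quotient theorem of \cite{a,s2} which we need.

\begin{lemma}\label{lem:quot}
Let $f:\hat G\to G$ be a surjective Riemannian submersion between groups with left-invariant metrics, and suppose that it extends to a holomorphic map $\hat G_\C\to G_\C$. If $\hat G$ satisfies {\rm(P)}, then so does $G$.
\end{lemma}

\begin{proof}
Each geodesic $\gamma$ is the image of a horizontal geodesic $\hat\gamma$, and so extends to $\C$. The identity $Df\,\hat B\,Df^{T}=B$, in the left trivializations, persists on $\hat G_\C$. Hence the extension is a submersion, with fibers of complex dimension $k=\dim\hat G-\dim G$.

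Let $\mathcal W$ be the space of real Jacobi fields along $\hat\gamma$ which come from variations through horizontal geodesics. Then $Df$ maps $\mathcal W$ onto the real Jacobi fields along $\gamma$, with a kernel $\mathcal V$ of dimension $k$. On horizontal vectors the canonical one-form is the pull-back of that of $TG$, so $\hat\omega|_{\mathcal W}$ is the pull-back of $\omega$. In particular $\cQ(\hat Y-V)=0$ for $\hat Y\in\mathcal W$ and $V\in\mathcal V_\C$.

Let $\im\zeta>0$. By Lemma \ref{lem:P}, evaluation at $\zeta$ is injective on $\mathcal V_\C$, so it maps $\mathcal V_\C$ onto $\ker Df$. If $Y=Df\,\hat Y$ vanishes at $\zeta$, there is then a $V\in\mathcal V_\C$ with $\hat Y-V\in\Lambda_\zeta$. Lemma \ref{lem:P} gives $\hat Y=V$, so $Y=0$.
\end{proof}

\section{Two Obstructions on a General Group}\label{sec:general}

From now on $G$ is compact. In this section we assume that the tube is entire.

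The first obstruction comes from an extreme eigenvector of the metric. Such vectors are familiar from the study of positive curvature, where their use goes back to Wallach \cite{w}.

\begin{lemma}\label{lem:top}
Let $\fh$ be a subalgebra with $B\fh=\fh$, and let $x\in\fh$ be an eigenvector for the largest eigenvalue $\mu$ of $B|_\fh$. Let $\fh_-,\fh_0,\fh_+\subset\fh_\C$ be the negative, zero and positive spectral subspaces of $a=-i\ad x$. Then $B$ preserves each of them.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:R} with $p=x$ and $\xi=\mu x$, and restrict to $\fh_\C$, where $C\ge0$. Let $D=C^{1/2}aC^{1/2}$, with spectral subspaces $N_-,N_0,N_+$. By \eqref{eqn:Rmu},
\[
(\psi_s(D)C^{1/2}v,C^{1/2}v)\le\mu\,(\psi_s(\mu a)v,v),\qquad v\in\fh_\C,\ s>0.
\]
The number $\psi_s(r)$ is positive. As $s\to\infty$, it is bounded if $r<0$, equals $s$ if $r=0$, and grows exponentially if $r>0$. Hence $C^{1/2}\fh_-\subset N_-$ and $C^{1/2}\fh_0\subset N_-\oplus N_0$.

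Complex conjugation commutes with $C^{1/2}$ and anticommutes with $a$ and $D$. It follows that $C^{1/2}\fh_+\subset N_+$ and $C^{1/2}\fh_0\subset N_0$. So $\fh_-,\fh_0,\fh_+$ are mutually orthogonal for the form $(C\cdot,\cdot)$, which proves the lemma.
\end{proof}

\begin{corollary}\label{cor:su2}
If $\fh\cong\su(2)$ and $B\fh=\fh$, then the two smallest eigenvalues of $B|_\fh$ are equal.\qed
\end{corollary}

For $\fh=\fg$ this is the necessity in the theorem of \cite{abi}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We prove the assertion for every $B$-invariant subalgebra $\fh$, by induction on the dimension. With $x$ as in Lemma \ref{lem:top}, the space $\fh'=\fh\cap\fh_0\cap x^\perp$ is a smaller $B$-invariant subalgebra. If $\ft'$ and $\fn'$ serve for $\fh'$, then $\R x\oplus\ft'$ and $\fh_+\oplus\fn'$ serve for $\fh$.
\end{proof}

The second obstruction concerns growth. We write $\phi_t$ also for the flow of Euler's equation.

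\begin{lemma}\label{lem:type}
The Euler flow extends holomorphically to $\C\times\fg_\C$, and there is a constant $c$ such that $|\phi_\zeta(p)|\le c|p|\,e^{c|\zeta||p|}$.
\end{lemma}

\begin{proof}
The function $u(v)=|v|$ is plurisubharmonic on the tube \cite{ls}. Transfer it to $G_\C$ by $\Phi$. It is then left $G$-invariant and vanishes exactly on $G$. For $\xi\in\fg$, the subharmonic function $u(\exp\zeta\xi)$ depends only on $\im\zeta$, so it is convex in $\im\zeta$. Hence there is a $\delta>0$ with $u(g\exp i\xi)\ge\delta|\xi|$ for $g\in G$ and $|\xi|\ge1$. The polar decomposition now gives $\|\Ad_{z}^{-1}\|\le c_1e^{c_1u(z)}$ for $z\in G_\C$.

Since $u(\gamma(\zeta))=|\im\zeta|\,|\dot\gamma|$ and $\phi_\zeta(p)=\Ad_{\gamma(\zeta)}^{-1}p$, we get $|\phi_\zeta(p)|\le c_2e^{c_2|\zeta|}$ for real $p$ with $|p|\le1$. Write $\phi_\zeta(p)=\sum_k\zeta^kf_k(p)$, where $f_k$ is a homogeneous polynomial map of degree $k+1$. Cauchy's estimates give $|f_k|\le c_3^{k+1}/k!$ on the real unit ball. By polarization, the same bound holds on the complex unit ball with $2ec_3$ in place of $c_3$. Summing the series proves the lemma.
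\end{proof}

By Cauchy's estimates in $p$, the solutions of the linearized Euler equation are also of exponential type.

\begin{lemma}\label{lem:tests}
\begin{enumerate}[\rm(i)]
\item If the Euler vector field is tangent to a subspace $V\subset\fg_\C$, then its divergence on $V$ is a first integral on $V$.
\item If a non-constant entire function $\tau$ satisfies $\dot\tau^2=P(\tau)$ with $P$ a polynomial, then $\deg P\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ell$ be the divergence. The Jacobian determinant of $\phi_\zeta|_V$ at $p$ is $\exp\int_0^\zeta\ell(\phi_tp)\,dt$, and it has exponential type. By Hadamard's theorem the exponent is linear in $\zeta$.

(ii) Continue a local inverse $\zeta(w)=\int P(w)^{-1/2}dw$ of $\tau$ along a ray which avoids the zeros of $P$. If $\deg P\ge3$, then $\zeta(w)$ has a finite limit, while $\tau(\zeta(w))=w\to\infty$. This is impossible.
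\end{proof}

\section{Towers}\label{sec:towers}

We now prove Theorem \ref{thm:main}(2). Passing to closures does not change the derived algebras, so we may assume that the $\fk_j$ belong to closed subgroups $K_j$. Then $K_m$ is a torus.

The \emph{level} of $\fs$ is the largest $j$ with $\fs\subset\fk_j$. Note that $\fs$ is an ideal of this $\fk_j$. List the $\fs$ as $\fs_1,\dots,\fs_N$ in order of non-decreasing level, with coefficients $c_1,\dots,c_N$, and put $\fs_{N+1}=\fk_m$. Then
\begin{equation}\label{eqn:norm}
[\fs_j,\fs_i]\subset\fs_i\qquad\text{for }i\le j.
\end{equation}

\begin{proposition}\label{prop:suff}
A non-negative tower has an entire tube.
\end{proposition}

\begin{proof}
Let $\hat G$ be the product, in the above order, of the simply connected groups of those $\fs_i$ with $c_i>0$ and of the vector group $Z(\fg)$. Give it the bi-invariant metric with $\hat B=\bigoplus c_i\oplus Z$. Map each factor to $G$, and let $f:\hat G\to G$ be the product of the images.

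In the left trivializations, $Df$ is given on each factor by $\Ad_k^{-1}$, where $k$ is the product of the later factors. By \eqref{eqn:norm}, this $\Ad_k$ commutes with the corresponding $P_{\fs_i}$. Hence $Df\,\hat B\,Df^T=B$. So $f$ is a Riemannian submersion, and it is onto because $\hat G$ is complete. Apply Lemmas \ref{lem:quot} and \ref{lem:P}.
\end{proof}

For the converse we use the torus action of Guillemin and Sternberg \cite{gst}. Let $\Omega\subset G\times\fg$ be the set where $P_{\fs_i}p$ is regular in $\fs_i$ for each $i\le N$. On $\Omega$, let $I_i(p)$ be the conjugate of $P_{\fs_i}p$ in a fixed Weyl chamber of $\fs_i$, and let $I_{N+1}(p)=P_{\fk_m}p$.

If $P_{\fs_i}p=\Ad_kI_i(p)$, the gradient of $\langle\eta,I_i\rangle$ is $\Ad_k\eta$. It is constant along the flow, which therefore moves the point by right translation by $\exp(t\Ad_k\eta)$. By \eqref{eqn:norm}, the flows of $I_j$ preserve $I_i$ for $i\le j$. So all components of $I=(I_1,\dots,I_{N+1})$ Poisson commute, and $I$ is the moment map of an action of a compact torus $\mathbb T$ on $\Omega$. Moreover,
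\[
H=\tfrac12\langle LI,I\rangle,\qquad L=c_1\oplus\dots\oplus c_N\oplus Z .
\]

\begin{lemma}\label{lem:indep}
The differential $DI$ is surjective at almost every point.
\end{lemma}

\begin{proof}
Let $\mathfrak i_j$ be the sum of the $\fs_i$ of level $j$. Let $\mathfrak c_j(p)$ be the Cartan subalgebra of $\mathfrak i_j$ containing $P_{\mathfrak i_j}p$. We must show that the sum $\mathfrak c_0(p)+\dots+\mathfrak c_{m-1}(p)+\fk_m$ is direct. It is enough that $\mathfrak c_j(p)\cap\fk_{j+1}=0$ for each $j$.

Write $\mathfrak c_j(p)=\Ad_k\mathfrak c$, with $\mathfrak c$ fixed and $k$ in the group of $\mathfrak i_j$. The intersection is the Lie algebra of a closed subgroup of a torus. If it is non-zero, it therefore contains $\Ad_k\eta$ for one of the countably many non-zero lattice vectors $\eta\in\mathfrak c$. For fixed $\eta$, the condition $\Ad_k\eta\in\fk_{j+1}$ is analytic in $k$. It does not hold identically, since $\fk_{j+1}$ contains no non-zero ideal of $\mathfrak i_j$. So it holds only on a set of measure zero.
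\end{proof}

\begin{proposition}\label{prop:nec}
If a tower has an entire tube, then $L\ge0$.
\end{proposition}

\begin{proof}
Fix $z\in\Omega$ at which $DI$ is surjective, and identify $T_z(TG)$ with the real Jacobi fields along the geodesic through $z$. Choose linear coordinates $(x,\pi)$ on this space, with $\omega=\sum dx_j\wedge d\pi_j$, such that the first $\dim\mathbb T$ of the $\pi_j$ are the components of $DI$. Extend $L$ by zero to the remaining coordinates. By Lemma \ref{lem:P}, for $\im\zeta>0$ we have
\[
\Lambda_\zeta=\{x=-F(\zeta)\pi\},
\]
where $F$ is holomorphic and symmetric, and $\im F>0$.

On $\Omega$ we have $\phi_t(z')=\exp(tLI(z'))\cdot z'$. Hence $D\phi_t$ at $z$ is the shear $(x,\pi)\mapsto(x+tL\pi,\pi)$, followed by $D\theta$ for some $\theta=\theta_t\in\mathbb T$. As $\theta$ runs over $\mathbb T$, the spaces $D\theta^{-1}\Lambda_i(\theta z)$ form a compact family of Lagrangians on which $\cQ>0$. Since $\Lambda_{t+i}(z)=D\phi_t^{-1}\Lambda_i(\phi_tz)$, we conclude that
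\[
F(t+i)=tL+O(1),\qquad t\in\R .
\]

Suppose that $c=\langle Lv,v\rangle<0$ for a real vector $v$, and put
\[
f(\zeta)=\langle F(\zeta+i)v,v\rangle-c\zeta+i .
\]
Then $f$ is bounded on $\R$, and $\im f\ge1+|c|\im\zeta$ for $\im\zeta\ge0$. The bounded harmonic function $-\im(1/f)$ has a positive lower bound on $\R$, and hence on the upper half plane. But it tends to $0$ as $\im\zeta\to\infty$, a contradiction.
\end{proof}

This proves Theorem \ref{thm:main}(2). For part (3) it remains to show, in each case, that a metric with entire tube is a tower.

\section{The Case of a Maximal Torus of Symmetries}\label{sec:torus}

Suppose that $B$ commutes with $\ad\ft$ for a Cartan subalgebra $\ft$. We take the roots to be real on $\ft$, so that $-i\ad p$ acts on $\fg_\alpha$ by $\alpha(p)$. Then $B$ preserves $\ft$, and it is a scalar $b_\alpha=b_{-\alpha}$ on each real root plane $\fm_\alpha$. For $t\ge0$, let $\Pi_t$ be the orthogonal projection of $\ft$ onto the span of the coroots of those $\alpha$ with $b_\alpha>t$.

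\begin{proposition}\label{prop:torus}
The tube is entire if and only if
\begin{equation}\label{eqn:ultra}
b_{\alpha+\beta}\ge\min(b_\alpha,b_\beta)\quad\text{whenever $\alpha$, $\beta$, $\alpha+\beta$ are roots,}
\end{equation}
and $B|_\ft\ge\int_0^\infty\Pi_t\,dt$. In this case $B$ is a non-negative tower.
\end{proposition}

\begin{proof}
If \eqref{eqn:ultra} holds, the spaces $\fk(t)=\ft+\sum_{b_\alpha>t}\fm_\alpha$ form a chain of subalgebras from $\fg$ to $\ft$, and
\[
B=\int_0^\infty P_{[\fk(t),\fk(t)]}\,dt+Z,\qquad Z=B|_\ft-\int_0^\infty\Pi_t\,dt .
\]
This is a tower with all $c_\fs\ge0$. By Theorem \ref{thm:main}(2), we need only show that \eqref{eqn:ultra} holds when the tube is entire. It suffices to prove
\begin{equation}\label{eqn:claim}
b_\beta\ne b_{\alpha+\beta}\ \Longrightarrow\ b_\alpha\le b_{\alpha+\beta}.
\end{equation}

Assume that $b_\beta\neq b_{\alpha+\beta}$ and $b_\alpha>b_{\alpha+\beta}$. Choose $p_0\in\ft$ so that $a_0=\beta(p_0)$ is negative, $a_1=(\alpha+\beta)(p_0)$ is positive, and $|a_0|$ is so small that
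\[
\nu:=a_1(b_\alpha-b_{\alpha+\beta})-a_0(b_\alpha-b_\beta)>0 .
\]
Take $X\in\fm_\alpha\setminus\{0\}$, and put $p=e^{\epsilon\ad X}p_0$. Then $p\in\ft+\fm_\alpha$, so $Bp-b_\alpha p\in\ft$, and Lemma \ref{lem:R} applies with $\xi=b_\alpha p$. All the operators there preserve the string $V=\bigoplus_k\fg_{\beta+k\alpha}$. We index matrix entries by $k$.

After conjugation by $e^{\epsilon\ad X}$, the operator $a=-i\ad p_0$ is diagonal and invertible on $V$, and
\[
M=a\,e^{-\epsilon\ad X}(b_\alpha-B)\,e^{\epsilon\ad X}.
\]
Thus $M$ is diagonal at $\epsilon=0$, where $M_{11}-M_{00}=\nu$. Also $M_{10}=\epsilon\kappa+O(\epsilon^2)$, with $\kappa=a_1(b_\beta-b_{\alpha+\beta})(\ad X)_{10}\ne0$.

Let $V_\pm$ be the positive and negative subspaces of $a$. Since $R(2s)>0$, equation \eqref{eqn:aR} gives
\[
(a^{-1}e^{sM}v,e^{sM}v)<(a^{-1}e^{2sd}v,v)<0,\qquad 0\ne v\in V_-,\ s>0 .
\]
So $e^{sM}V_-$ is the graph of a map $U(s):V_-\to V_+$ which is bounded uniformly in $s\ge0$ and $\epsilon$. It solves the Riccati equation
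\[
U'=M_{+-}+M_{++}U-UM_{--}-UM_{-+}U,\qquad U(0)=0 .
\]
For fixed $s$ we have $U(s)\to0$ as $\epsilon\to0$. Therefore $U_{10}'=\nu U_{10}+\epsilon f_\epsilon(s)$, where $f_\epsilon$ is uniformly bounded and tends pointwise to $\kappa$. Since $U_{10}$ is bounded and $\nu>0$, we must have $\int_0^\infty e^{-\nu s}f_\epsilon(s)\,ds=0$ for $\epsilon\neq0$. Dominated convergence gives $\kappa=0$. This contradiction proves \eqref{eqn:claim}.
\end{proof}

\section{The Cases $\su(2)^n$ and $\su(3)$}\label{sec:small}

In this section no symmetry is assumed. We write $\fz$ for the center of $\fg$, and $p_0$ for the $\fz$-component of $p$, which is a first integral.

\begin{proposition}\label{prop:A1}
If $\fg=\fz\oplus\su(2)^n$ and the tube is entire, then $B$ is a tower.
\end{proposition}

\begin{proof}
Identify each simple ideal with Euclidean $(\R^3,\times)$. By Theorem \ref{thm:main}(1), there are unit vectors $e_j$ in the simple ideals such that $B$ commutes with $\ad(e_1+\dots+e_n)$. Write $p_j=(z_j,t_j)\in\C\times\R$, with $t_j$ the coordinate along $e_j$, and put $\lambda=p_0+\sum t_je_j$. The functions $|p_j|^2$ do not affect Euler's equation. Up to a linear combination of them,
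\[
H=\sum_{j<k}\re(w_{jk}z_j\bar z_k)+\tfrac12\sigma(\lambda,\lambda),
\]
where $\sigma$ is a symmetric bilinear form. Put $\sigma_{jk}=\sigma(e_j,e_k)$. Form a graph by joining $j$ and $k$ when $w_{jk}\ne0$.

\smallskip
\emph{Step 1: edges.} Let $w_{12}\ne0$, and let $\cK$ be the component of the graph containing $1$ and $2$. Consider the solutions with $p_k=0$ for $k\in\cK\setminus\{1,2\}$ and $z_k=0$ for $k\notin\cK$. Along them $\lambda=\lambda_0+\tau D$, where $D=e_1-e_2$. Here $\lambda_0$ is an arbitrary constant in the span of $\fz$, of $e_1+e_2$, and of the $e_k$ with $k\notin\cK$.

Write $t_1=\nu+\tau$ and $t_2=\nu-\tau$. We have $\dot\tau=-\im(w_{12}z_1\bar z_2)$, so conservation of energy gives
\begin{multline*}
\dot\tau^2=|w_{12}|^2\bigl(|p_1|^2-(\nu+\tau)^2\bigr)\bigl(|p_2|^2-(\nu-\tau)^2\bigr)\\
-\bigl(\text{const}-\sigma(\lambda_0,D)\tau-\tfrac12\sigma(D,D)\tau^2\bigr)^2 .
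\end{multline*}
For every $\lambda_0$ there are solutions with $\dot\tau\ne0$. By Lemma \ref{lem:tests}(ii), the coefficients of $\tau^4$ and $\tau^3$ vanish:
\begin{equation}\label{eqn:edge}
\sigma(D,D)=\pm2|w_{12}|,\qquad\sigma(\lambda_0,D)=0 .
\end{equation}
In particular $\sigma_{11}=\sigma_{22}$. Note that we used only that the solutions are entire.

So $\sigma_{jj}$ is constant on each component. For $j\ne k$ in the same component put $c_{jk}=\sigma_{jk}-\sigma_{jj}$, and otherwise put $c_{jk}=0$. By \eqref{eqn:edge}, $|c_{jk}|=|w_{jk}|$ on every edge, and $H=H_0+H_1$, where
\[
H_0=\sum_{j<k}\bigl(\re(w_{jk}z_j\bar z_k)+c_{jk}t_jt_k\bigr)
\]
and $H_1$ is a quadratic form in $p_0$ and the sums $\sum_{j\in\cK}t_j$. The flow of $H_1$ commutes with that of $H_0$. It rotates the $z_j$ with constant angular velocities which are linear in $p$. So the flow of $H_0$ also satisfies the estimate of Lemma \ref{lem:type}.

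\smallskip
\emph{Step 2: adjacent edges.} Let $w_{12},w_{23}\ne0$, and set $p_k=0$ for $k>3$. Rotate the coordinates $z_1$ and $z_3$ so that $w_{12}=c_{12}$ and $w_{23}=c_{23}$. We claim that $w_{13}=c_{13}$.

When $p_3=0$, the flow of $H_0$ rotates $p_1$ and $p_2$ about their sum. So for any null vector $u\in\C^3$ there is a solution, with $\rho>0$, of the form
\[
p_1=\text{const}+ue^{i\rho t}+\bar ue^{-i\rho t},\qquad p_2=\text{const}-p_1 .
\]
Let $\Delta$ be the complexification of the map $(z,t)\mapsto((w_{13}-w_{23})z,(c_{13}-c_{23})t)$ of $\R^3$. A variation $q$ of $p_3$ satisfies
\[
\dot q=q\times(\text{const}+e^{i\rho t}\Delta u+e^{-i\rho t}\Delta\bar u).
\]
On the ray $t=t_0-is$, in the variable $r=e^{\rho s}$, this reads $dq/dr=(E+O(1/r))q$, where $Eq=-i\rho^{-1}e^{i\rho t_0}\,q\times\Delta u$.

If $\Delta u$ is not null, we can choose $t_0$ so that $E$ has an eigenvalue with real part $\delta>0$. By Perron's theorem on linear systems with convergent coefficients \cite[Ch.~IV]{c}, there is then a solution with $r^{-1}\log|q|\to\delta$. It is not of exponential type in $t$. Hence $\Delta$ preserves the null cone, that is, $|w_{13}-c_{23}|=|c_{13}-c_{23}|$. The same holds with $c_{12}$ in place of $c_{23}$.

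If $w_{13}\ne0$, then $|w_{13}|=|c_{13}|$, and the claim follows. If $w_{13}=0$, then either $c_{13}=0$, as claimed, or $c_{13}=2c_{12}=2c_{23}$. In the latter case the set $p_1=p_3$ is invariant. On it, $p'=2p_1=(z',t')$ and $p_2$ satisfy Euler's equation for $c_{12}(\langle p',p_2\rangle+\frac12t'^2)$. This contradicts the equality $\sigma_{11}=\sigma_{22}$ of Step 1, and the claim is proved.

\smallskip
\emph{Step 3: triangles.} On the same three factors we now have $H_0=\sum c_{jk}\langle p_j,p_k\rangle$. Put $x_{jk}=\langle p_j,p_k\rangle$ and $V=\det(p_1,p_2,p_3)$. Then $\dot x_{12}=(c_{23}-c_{13})V$, and cyclically. The Gram determinant $V^2$ is a polynomial in $x_{12},x_{23},x_{13}$ with leading term $2x_{12}x_{23}x_{13}$. If the three $c_{jk}$ were distinct, $x_{23}$ and $x_{13}$ would be non-constant affine functions of $x_{12}$, and $\dot x_{12}^2$ would be a cubic in $x_{12}$. By Lemma \ref{lem:tests}(ii), two of the $c_{jk}$ therefore have a common value $c$.

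Let $c'=c_{jk}$ be the third. Up to the $|p_l|^2$,
\[
2H_0=c\,|p_1+p_2+p_3|^2+(c'-c)\,|p_j+p_k|^2 .
\]
The restriction of the full Hamiltonian to these three ideals is the Hamiltonian of the quotient metric on $SO(3)^3$. It is a tower, formed from diagonal subalgebras, and its tube is entire by Lemma \ref{lem:quot}. Proposition \ref{prop:nec} gives $c'\ge c\ge0$. One of $c_{12},c_{23}$ equals $c$, so $c>0$. Thus $w_{13}\ne0$, and the minimum of $c_{12},c_{23},c_{13}$ is attained at least twice.

\smallskip
\emph{Step 4: the chain.} By Step 3, every component $\cK$ is a complete graph. Rotate the coordinates so that $w_{jk}=c_{jk}$ on the edges at one vertex of each component. By Step 2 this then holds on all edges, so $H_0=\sum c_{jk}\langle p_j,p_k\rangle$.

For $t\in\R$, call $j,k$ equivalent if $j=k$, or if they lie in one component and $c_{jk}>t$. By Step 3 this is an equivalence relation. Let $\fk(t)$ be the sum of $\fz$ and the diagonal copies of $\su(2)$ belonging to the classes. These subalgebras form a chain, which we end with $\fz+\sum_\cK\R\sum_{j\in\cK}e_j$. The form $H_0$ and the $|p_j|^2$ are linear combinations of the functions $|\sum_{j\in J}p_j|^2$, where $J$ runs over the classes for all $t$. The form $H_1$ depends only on the projection to the last subalgebra. So $B$ is a tower.
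\end{proof}

\begin{proposition}\label{prop:A2}
If $\fg=\fz\oplus\su(3)$ and the tube is entire, then $B$ is a tower.
\end{proposition}

\begin{proof}
Use $\langle X,Y\rangle=-\tr XY$ on $\su(3)$. By Theorem \ref{thm:main}(1), we may assume that $B$ preserves $\ft$, the sum of $\fz$ and the diagonal matrices, and also the span $\fn$ of
\[
e_1=E_{12},\qquad e_2=E_{23},\qquad e_3=E_{13}.
\]
Let $\alpha_j$ be the root of $e_j$, and let $W$ be the Hermitian matrix of $B|_\fn$.

\smallskip
\emph{Step 1: the Borel subalgebra.} The Euler field is tangent to $\ft_\C\oplus\fn$. For $p=\lambda+\sum n_je_j$ it reads $\dot\lambda=0$ and
\[
\dot n_j=i\alpha_j(\lambda)(Wn)_j-i\alpha_j(B\lambda)n_j+\delta_{j3}\bigl(n_1(Wn)_2-n_2(Wn)_1\bigr).
\]
Its divergence is the sum of a function of $\lambda$ and of $\ell=W_{23}n_1-W_{13}n_2$. By Lemma \ref{lem:tests}(i), $\dot\ell=0$. The coefficient of $n_3$ in $\dot\ell$ is $iW_{13}W_{23}(\alpha_1-\alpha_2)(\lambda)$, so $W_{13}W_{23}=0$. After applying the diagram automorphism if necessary, we have $W_{23}=0$.

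Suppose that $W_{13}\ne0$. Then $\dot n_2=0$, so $W_{21}=0$ and $\alpha_2\circ B=W_{22}\,\alpha_2$. Hence $B$ preserves $\mathfrak l=\ft+\fm_{\alpha_2}$ and is scalar on $[\mathfrak l,\mathfrak l]\cong\su(2)$. Conjugation by this $SU(2)$ does not change $B|_{\mathfrak l}$, and it can be used to diagonalize $B$ on the span of $e_1$ and $e_3$. Then $B$ commutes with $\ad\ft$, and Proposition \ref{prop:torus} applies. It also applies if $W$ is diagonal to begin with.

There remains the case $W_{13}=W_{23}=0$ and $w=W_{12}\ne0$. Conjugating by the torus, we make $w$ real. Now $B$ commutes with $\ad h$, where $h=\diag(1,0,-1)$.

\smallskip
\emph{Step 2: the smallest orbits.} For $v\in\C^3$ put $X=vv^*-\frac13|v|^2$. The set of points $p=p_0+iX$ is invariant under the Euler flow. The flow on it is induced by $\dot v=-(Bp)v$, where $\fz$ acts as zero. The quantities $N=|v|^2$ and $m=|v_1|^2-|v_3|^2$ are conserved. Put $\tau=|v_2|^2$. The entries of $p$ along $e_1,e_2$ are $n_1=iv_1\bar v_2$ and $n_2=iv_2\bar v_3$, and
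\[
H=2w\re(n_1\bar n_2)+Q(p_0,N,m,\tau),\qquad\dot\tau=4w\im(n_1\bar n_2),
\]
where $Q$ is a quadratic form. Therefore
\[
\tfrac14\dot\tau^2=w^2\tau^2\bigl((N-\tau)^2-m^2\bigr)-(H-Q)^2 .
\]
Non-constant solutions exist whenever $|m|<N$. By Lemma \ref{lem:tests}(ii), the terms in $\tau^4$ and $\tau^3$ cancel. This means that $Q=\pm w\tau(N-\tau)+Q_0(p_0,N,m)$. Conjugation by $\diag(1,-1,-1)$ changes the sign of $w$ and preserves $Q$, so we may take the plus sign. Since $|n_1|^2+|n_2|^2=\tau(N-\tau)$, we obtain
\[
H=w|n_1+n_2|^2+Q_0(p_0,N,m).
\]

The part of $H$ which is bilinear in $p_0$ and $X$ has mean zero on the sphere $|v|=1$. So $Q_0$ contains no product of $N$ with a component of $p_0$. Also $\tr X^2=\frac23N^2$, $\tr X^2h=\frac13Nm$ and $\tr Xh=m$. Hence there are constants $c,c'$ and a quadratic form $Q_1$ with
\begin{equation}\label{eqn:su3}
H=w|n_1+n_2|^2+c\tr X^2+c'\tr X^2h+Q_1(p_0,\tr Xh).
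\end{equation}

The quadratic forms on $\su(3)$ decompose into irreducible modules of dimensions $1$, $8$ and $27$. These contain $\tr X^2$, $\tr X^2h$ and $X_{13}^2$ respectively, and none of the three vanishes on the matrices $vv^*-\frac13|v|^2$. So a quadratic form is determined by its values on these matrices, and \eqref{eqn:su3} holds for all $p=p_0+iX\in\fg$.

\smallskip
\emph{Step 3: the real form.} By \eqref{eqn:su3},
\[
W=2c+\begin{pmatrix}w+c'&w&0\\ w&w-c'&0\\0&0&0\end{pmatrix}.
\]
As $W$ is real, $B$ preserves the subalgebra $\so(3)$ of real matrices, and has matrix $W$ there. The eigenvalues of $W$ are $2c$ and $2c+w\pm\sqrt{w^2+c'^2}$. Corollary \ref{cor:su2} forces $c'=0$.

Let $\fs\cong\su(2)$ be the subalgebra whose complexification is spanned by $e_1+e_2$, its conjugate, and $h$. Then $|P_\fs p|^2=|n_1+n_2|^2+\frac12(\tr Xh)^2$. So \eqref{eqn:su3} is a tower for the chain $\fg\supset\fz\oplus\fs\supset\fz\oplus\R ih$.
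\end{proof}

This completes the proof of Theorem \ref{thm:main}. On $SU(3)$, for example, the metrics with entire tube form, up to conjugation, the two families
\[
B=c_0+c_1P_{\su(2)}+Z,\qquad B=c_0+c_1P_{\so(3)}+c_2P_{\so(2)} .
\]
Here $\su(2)$ is a diagonal block, $c_0>0$, $c_1,c_2\ge0$, and $Z\ge0$ has range in $\ft$.

\section{Remarks and Questions}\label{sec:rmks}

By D'Atri and Ziller \cite{dz}, a naturally reductive left-invariant metric on a compact simple group has the following form: for some proper subalgebra $\fk$, the operator $A$ commutes with $\ad\fk$ and is a scalar $x$ on $\fk^\perp$. This is a tower. By Theorem \ref{thm:main}(2), its tube is entire exactly when $A|_\fk\le x$.

The theorem of \cite{abi} also extends to the rigid body in any dimension.

\begin{proposition}
Let $B$ be diagonal in the basis $E_{jk}-E_{kj}$ of $\so(n)$, with eigenvalues $b_{jk}$. The tube is entire if and only if, for all distinct $j,k,l$, the minimum of $b_{jk},b_{kl},b_{jl}$ is attained at least twice.
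\end{proposition}

\begin{proof}
Necessity is Corollary \ref{cor:su2}. Conversely, the basis vectors with $b_{jk}>t$ span a subalgebra $\fk(t)$, and $B=\int_0^\infty P_{\fk(t)}\,dt$. The sum $\mathfrak a$ of the centers of the $\fk(t)$ is abelian, and the $\fk(t)+\mathfrak a$ form a chain with the same simple ideals. For this chain $B$ is a non-negative tower.
\end{proof}

For a physical body $b_{jk}=(J_j+J_k)^{-1}$ with $J_1\le\dots\le J_n$, and the condition is $J_1=\dots=J_{n-1}$.

Lemma \ref{lem:R} also shows that the upper bound for the radius of a Berger sphere in \cite[Proposition 5.3]{abi} is sharp.

\begin{proposition}
Let $\su(2)=(\R^3,\times)$ and $A=\diag(1,1,\lambda)$, with $\lambda>1$. The radius of the tube is the positive root $t_*$ of $\tanh t=\frac{\lambda-1}{\lambda}\,t$.
\end{proposition}

\begin{proof}
The geodesics extend to $\C$, since Euler's equation has trigonometric solutions. On the tube, the spaces $\Lambda_i$ are the spaces of $(0,1)$-vectors \cite{ls,hk}, so they contain no non-zero real vector. Together with the proof of Lemma \ref{lem:P}, this shows that the radius is the least length of a critical point of $\Phi$.

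Write $B=1-\kappa P$, where $\kappa=(\lambda-1)/\lambda$ and $P$ projects onto the third axis. Let $p$ be a unit vector at angle $\theta$ to that axis. Lemma \ref{lem:R} applies with $\xi=p$. Since $PaP=0$, formula \eqref{eqn:Rmu} gives $R(s)=\psi_s(a)-s\kappa P$. The eigenvalues of $a$ are $0,\pm1$, so $R(2\tau)$ is singular exactly when
\[
\kappa\,(\tau\coth\tau-1)\sin^2\theta=1-\kappa .
\]
The corresponding critical point has squared length
\[
\tau^2(1-\kappa\cos^2\theta)=\frac{(1-\kappa)\,\tau^3}{\tau-\tanh\tau}.
\]
This increases with $\tau$, because $(\tau-\tanh\tau)/\tau^3=\int_0^1\tau^{-2}\tanh^2(\tau x)\,dx$ decreases. The least $\tau$ occurs at $\theta=\pi/2$. There $\tau=t_*$, and the length is $t_*$.
\end{proof}

The main question left open is whether every left-invariant metric with entire tube is a tower. By Theorem \ref{thm:main}(2), a positive answer would complete the classification. The first undecided group is $Sp(2)$. For a general group we have not shown even that $B$ commutes with $\ad x$ for some non-central $x$. Theorem \ref{thm:main}(1) makes a Borel subalgebra invariant under the Euler flow, and the growth of the flow there produced such an $x$ for $SU(3)$. Does it always do so?

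\end{document}
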